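\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Kan}{\mathrm{LInj}}
\newcommand{\PTAlg}{\textnormal{Ps-T-Alg}_p}
\newcommand{\To}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An exact recognition criterion for lax-idempotent pseudomonads}
\author{Claude}
\date{Autonomous unpublished manuscript}
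\subjclass[2020]{Primary: 18N10, 18N15, 18C15}

\begin{abstract}
We give a condition on a right biadjoint which is both necessary and sufficient for the induced pseudomonad to be lax-idempotent. No limits, fullness or monadicity are assumed. The result contains Bourke's sufficient criterion, which asks for local fullness and the lifting of colax bilimits of arrows. We show that local fullness cannot simply be deleted from that criterion, and identify the obstruction as an idempotent $2$-cell. We also obtain a monadicity theorem over an arbitrary base, and a criterion for partially defined left biadjoints.
\end{abstract}
\maketitle

\section{Introduction}

Adding colimits to a category is the basic example of a lax-idempotent pseudomonad: one whose multiplication is left adjoint to its unit. The notion goes back to Kock \cite{Kock} and Z\"oberlein \cite{Zoberlein}. Kelly and Lack \cite{KL} described it, for $2$-monads, by the existence and uniqueness of lax morphism structures, and Marmolejo and Wood \cite{MW} described it by left Kan extensions along the unit.

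These descriptions refer to the pseudomonad. Often, however, one understands a forgetful pseudofunctor $U\colon\ca\to\cb$ well, and knows of its left biadjoint $F$ only that it exists. For this situation Bourke \cite[Theorem 3.1]{Bourke}, abstracting arguments of \cite{BKP,LS}, proved that $T=UF$ is lax-idempotent provided that $U$ is locally full and has the \emph{colax bilimit property}: the colax bilimit of each $f\colon UA\to UB$ exists and lifts along $U$. He obtained a converse when $U$ is monadic and $\cb$ has colax bilimits of arrows. In general neither condition is necessary; see Examples \ref{ex:fail}.

Our main result, Theorem \ref{thm:main}, characterises lax-idempotency in terms of $U$ alone, for every biadjunction. In its shortest form it reads as follows.
\begin{quote}
\emph{The pseudomonad $UF$ is lax-idempotent if and only if each section $f$ of a morphism $Ur$ factors as $f\cong Uq\circ h$, where $h$ is a right adjoint section of $U(rq)$.}
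\end{quote}
The theorem has other forms, suited to examples. One of them weakens each of Bourke's two conditions until it becomes necessary. Another shows that the two can be replaced by the lifting of a single kind of limit, a fibrewise version of the colax bilimit.

One might hope that the colax bilimit property is sufficient by itself. We show in Theorem \ref{thm:counter} that it is not, even for a finitary $2$-monad on $\Cat$. What it does give is an idempotent $2$-cell on the identity of each $TX$. These idempotents are the whole obstruction, and splitting them off produces a lax-idempotent pseudomonad.

The closest earlier work is \cite{Bourke}, and the implication (3)$\Rightarrow$(1) of Theorem \ref{thm:main} adapts the proof given there. The use of spans with one leg a left adjoint to present weak morphisms comes from \cite{Bourke14,BG}. Abell\'an and Blom \cite{AB} have recently extended Kock's description of the algebras to $(\infty,2)$-categories, together with a converse which recognises lax-idempotent monadic adjunctions by that description. Our criterion does not mention the unit or require monadicity, and it applies in their setting too (Remark \ref{rem:infty}).

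The paper is arranged as follows. Section \ref{sect:prelim} fixes terminology and Section \ref{sect:core} proves the criterion. Section \ref{sect:alone} concerns the colax bilimit property in the absence of local fullness. Section \ref{sect:char} treats pseudoalgebras and gives a monadicity theorem which needs neither limits nor coinverters. In Section \ref{sect:partial} we allow the left biadjoint to be partial.

\section{Preliminaries}\label{sect:prelim}

\subsection{Conventions}
Throughout, $U\colon\ca\to\cb$ is a pseudofunctor between $2$-categories. It factors as an identity-on-objects biequivalence followed by a $2$-functor: take as $1$-cells of the middle $2$-category the composable strings in $\ca$. None of our conditions is affected by this biequivalence, so in proofs \emph{we assume that $U$ is a $2$-functor}. Juxtaposition denotes composition of $1$-cells and whiskering, and a dot denotes vertical composition.

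A morphism $\eta\colon X\to UP$ is \emph{biuniversal} if $U(-)\,\eta\colon\ca(P,B)\to\cb(X,UB)$ is an equivalence for all $B$. Thus each $x\colon X\to UB$ has a \emph{transpose} $k\colon P\to B$, with $Uk\,\eta\cong x$, and moreover:
\begin{itemize}
\item[(U)] each $2$-cell $Uk\,\eta\To Ul\,\eta$ equals $U\gamma\,\eta$ for a unique $\gamma\colon k\To l$, which is invertible if the given $2$-cell is.
\end{itemize}
A biadjunction $F\dashv U$ has biuniversal units $\eta_X\colon X\to UFX$, counits $\epsilon_A\colon FUA\to A$ and invertible $2$-cells $\theta_A\colon U\epsilon_A\,\eta_{UA}\cong 1$. It is \emph{lax-idempotent} if each $\theta_A$ is the counit of an adjunction $U\epsilon_A\dashv\eta_{UA}$. By doctrinal adjunction this pointwise condition agrees with the definition in \cite{Bourke}. It holds just when the pseudomonad $T=UF$ is lax-idempotent \cite[Proposition 2.5.12]{Stepan}.

\subsection{Right adjoint sections and Kan extensions}
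A \emph{section} of $l$ is a morphism $h$ with $lh\cong1$. If $l\dashv h$ with invertible counit, we call $h$ a \emph{right adjoint section} and $l$ a \emph{lali}.

\begin{lemma}[{\cite[Lemma 2.1.11]{RV}, \cite[Corollary 2.2]{Bourke}}]\label{lem:lali}
An invertible $2$-cell $lh\cong1$ is the counit of an adjunction $l\dashv h$ if and only if there is a $2$-cell $\nu\colon1\To hl$ with $l\nu$ and $\nu h$ invertible.
\end{lemma}

Given $\eta\colon X\to Z$, we say that $z\colon Z\to W$ is \emph{extended} along $\eta$ if, for all $g\colon Z\to W$, the restriction $\beta\mapsto\beta\eta$ is a bijection from $2$-cells $z\To g$ to $2$-cells $z\eta\To g\eta$. That is, the identity exhibits $z$ as a left Kan extension of $z\eta$. We use three standard facts freely. Extended morphisms with isomorphic restrictions are isomorphic. A $2$-cell between extended morphisms is invertible if its restriction is. If $z$ is extended and $l$ is a left adjoint, then $lz$ is extended.

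\begin{lemma}\label{lem:kanlali}
Let $\eta\colon X\to Z$, $a\colon Z\to X$ and $\theta\colon a\eta\cong1$. If $1_Z$ and $a$ are extended along $\eta$, then $a\dashv\eta$ with counit $\theta$.
\end{lemma}
\begin{proof}
Take $\nu\colon1\To\eta a$ with $\nu\eta=\eta\theta^{-1}$. Then $a\nu\colon a\To a\eta a$ is a $2$-cell between extended morphisms with invertible restriction, and so is invertible. Now apply Lemma \ref{lem:lali}.
\end{proof}

We call a biuniversal $\eta\colon X\to UP$ \emph{Kan} if $Uk$ is extended along $\eta$ for every $k\colon P\to B$.

Suppose given morphisms $\eta_X\colon X\to TX$ for all $X\in\cb$. An object $Y$ is \emph{Kan injective} if each $X\to Y$ is isomorphic to $z\eta_X$ for some extended $z$. A morphism $g\colon Y\to W$ between Kan injectives is a \emph{pseudomorphism} if $gz$ is extended whenever $z\colon TX\to Y$ is. These, with all $2$-cells, form a sub-$2$-category $\Kan$ of $\cb$. The next result is used only in Sections \ref{sect:alone} and \ref{sect:char}.

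\begin{theorem}[{\cite{MW}, \cite[Theorem 2.7]{DLS}}]\label{thm:MW}
The $\eta_X$ are the unit components of a lax-idempotent pseudomonad if and only if each $TX$ is Kan injective, each $1_{TX}$ is extended, and each extended $TX\to TY$ is a pseudomorphism. In that case the $2$-category $\PTAlg$ of pseudoalgebras and pseudomorphisms is $2$-equivalent to $\Kan$ over $\cb$.
\end{theorem}

\subsection{Split cones and vertical cones}
A \emph{cone} $(y,z,\lambda)$ over $f\colon Y\to Z$, with vertex $L$, is a diagram
\[
\begin{tikzcd}[row sep=small]
&& Y \arrow[dd,"f"] \\
L \arrow[urr,"y"] \arrow[drr,"z"'] & {\quad\Uparrow\lambda} & \\
&& Z
\end{tikzcd}
\]
in which $\lambda\colon z\To fy$. A morphism of cones with vertex $L$ is a pair $\alpha\colon y\To y'$, $\beta\colon z\To z'$ with $\lambda'\cdot\beta=f\alpha\cdot\lambda$. A cone is a \emph{colax bilimit} of $f$ if, for all $X$, composition with it is an equivalence from $\cb(X,L)$ to the category of cones with vertex $X$.

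We call a cone \emph{split} if $y$ has a section $h$ for which $\lambda h$ is invertible. When $f$ is given as a section of some $r\colon Z\to Y$, we call the cone \emph{vertical} if $r\lambda$ is invertible. A \emph{vertical colax bilimit} of $(r,f)$ is a vertical cone with the above universal property relative to vertical cones. In $\Cat$ it is the full subcategory of the comma category $Z/f$ on those arrows $z\to fy$ which $r$ inverts. Both kinds of bilimit are split, because the cone $(1,f,1)$ factors through them.

Finally, a \emph{$U$-cone} over $f\colon UA\to UB$ is a cone of the form $(Up,Uq,\lambda)$, where $p\colon C\to A$ and $q\colon C\to B$. The \emph{colax bilimit property} says that each such $f$ has a colax bilimit which is a $U$-cone. The \emph{vertical bilimit property} says that for each $r\colon B\to A$ and each section $f$ of $Ur$, the pair $(Ur,f)$ has a vertical colax bilimit which is a $U$-cone.

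\section{Recognising lax-idempotency exactly}\label{sect:core}

Here is the main theorem.

\begin{theorem}\label{thm:main}
For any biadjunction $F\dashv U\colon\ca\to\cb$ the following are equivalent.
\begin{enumerate}
\item The biadjunction, or equivalently the pseudomonad $UF$, is lax-idempotent.
\item For each $r\colon B\to A$ and each section $f$ of $Ur$, there are $q\colon C\to B$ and a right adjoint section $h$ of $U(rq)$ such that $f\cong Uq\,h$.
\item For each $r\colon B\to A$ and each section $f$ of $Ur$, there is a split vertical $U$-cone over $f$.
\item Both of the following hold:
\begin{enumerate}
\item each $f\colon UA\to UB$ admits a split $U$-cone;
\item for each idempotent $2$-cell $e\colon1_{UA}\To1_{UA}$ there is $p\colon C\to A$ such that $Up$ has a section and $e\,Up=U\gamma$ for some $\gamma\colon p\To p$.
\end{enumerate}
\item Condition \textup{(4b)} holds, and each $f\colon UA\to UB$ is isomorphic to a composite of morphisms of the form $Uk$ and right adjoints of such morphisms.
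\end{enumerate}
When they hold, each unit $\eta_X$ is Kan.
\end{theorem}

Conditions (4) and (5) require two preliminary results. In both we fix $X\in\cb$ and write
\[
P=FX,\qquad \eta=\eta_X,\qquad P'=FUP,\qquad \eta'=\eta_{UP},\qquad \epsilon=\epsilon_P,\qquad\theta=\theta_P .
\]
The first concerns a weak form of Kock's $2$-cell $T\eta\To\eta_T$. It is in the spirit of Par\'e's observation that one triangle identity makes the other triangular composite idempotent \cite[Exercise IV.1.4]{ML}.

\begin{proposition}\label{prop:idem}
Suppose given $d\colon P\to P'$ and $\delta\colon Ud\To\eta'$ with $\delta\eta$ invertible. Then there is an idempotent $e_X\colon1_{UP}\To1_{UP}$ with $e_X\eta=1$ such that, for all $k\colon P\to B$ and $g\colon UP\to UB$:
\begin{enumerate}
\item[(i)] each $2$-cell $Uk\,\eta\To g\eta$ equals $\beta\eta$ for some $\beta\colon Uk\To g$;
\item[(ii)] for $\beta,\beta'\colon Uk\To g$, we have $\beta\eta=\beta'\eta$ if and only if $\beta\cdot Uk\,e_X=\beta'\cdot Uk\,e_X$.
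\end{enumerate}
Thus $\eta$ is Kan if and only if $e_X=1$. This is the case if $U\epsilon\,\delta$ is invertible.
\end{proposition}
\begin{proof}
The $2$-cell $\theta\cdot U\epsilon\,\delta\colon U(\epsilon d)\To1$ has invertible restriction along $\eta$. By (U) there is an invertible $\sigma\colon1_P\To\epsilon d$ for which
\[
e:=\theta\cdot U\epsilon\,\delta\cdot U\sigma
\]
satisfies $e\eta=1$.

Given $g$, choose $l\colon P'\to B$ and $\phi\colon Ul\,\eta'\cong g$, and put $\kappa=\phi\cdot Ul\,\delta\colon U(ld)\To g$. Then $\kappa\eta$ is invertible. So by (U) each $2$-cell $Uk\,\eta\To g\eta$ equals $(\kappa\cdot U\gamma)\eta$ for a unique $\gamma\colon k\To ld$. This proves (i).

Now let $\beta\colon Uk\To g$. By (U) for $\eta'$ there is $\hat\beta\colon k\epsilon\To l$ with $\phi\cdot U\hat\beta\,\eta'=\beta\cdot Uk\,\theta$. Using the interchange law for the second equality,
\begin{align*}
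\beta\cdot Uk\,e&=\phi\cdot U\hat\beta\,\eta'\cdot U(k\epsilon)\,\delta\cdot U(k\sigma)\\
&=\phi\cdot Ul\,\delta\cdot U(\hat\beta d)\cdot U(k\sigma)=\kappa\cdot U\gamma,
\end{align*}
where $\gamma=\hat\beta d\cdot k\sigma$. Restricting along $\eta$ gives $\beta\eta=(\kappa\cdot U\gamma)\eta$. Hence $\beta\eta$ determines $\gamma$, and therefore determines $\beta\cdot Uk\,e$. This is one half of (ii), and the other half follows from $e\eta=1$.

Taking $k=1$, $g=1$, $\beta=e$ and $\beta'=1$ in (ii) gives $e\cdot e=e$, and we put $e_X=e$. If $e=1$ then $\eta$ is Kan by (i) and (ii). If $\eta$ is Kan then $e\eta=1$ forces $e=1$. Lastly, if $U\epsilon\,\delta$ is invertible then $e$ is an invertible idempotent, and so an identity.
\end{proof}

\begin{lemma}\label{lem:delta}
A pair $(d,\delta)$ as in Proposition \ref{prop:idem} exists if $\eta'$ admits a split $U$-cone. It also exists if $\eta'$ is isomorphic to a composite of morphisms $Uk$ and right adjoints of such morphisms.
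\end{lemma}
\begin{proof}
Call $f\colon UA\to UB$ \emph{good} if for each $k\colon P\to A$ there are $l\colon P\to B$ and $\kappa\colon Ul\To f\,Uk$ with $\kappa\eta$ invertible. It suffices to show that $\eta'$ is good, and then to take $k=1$. Good morphisms include those of the form $Uj$, and are closed under isomorphism and composition. So two cases remain.

Suppose that $f$ has a $U$-cone $(Up,Uq,\lambda)$ split by $h$. Let $s\colon P\to C$ be a transpose of $h\,Uk\,\eta$. Then $ps\cong k$ by (U). Take $\kappa$ to be $\lambda\,Us\colon U(qs)\To f\,U(ps)$ followed by $f\,U(ps)\cong f\,Uk$. Its restriction is invertible, since $Us\,\eta\cong h\,Uk\,\eta$ and $\lambda h$ is invertible.

Suppose that $Uj\dashv f$, with unit $\nu$ and counit $\xi$. Choose $l$ and $\phi\colon Ul\,\eta\cong f\,Uk\,\eta$. By (U) there is $\gamma\colon jl\To k$ with $U\gamma\,\eta=\xi\,Uk\,\eta\cdot Uj\,\phi$. Put $\kappa=f\,U\gamma\cdot\nu\,Ul$. By interchange and a triangle identity, $\kappa\eta=(f\xi\cdot\nu f)\,Uk\,\eta\cdot\phi=\phi$.
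\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)$\Rightarrow$(2). Let $q\colon FUA\to B$ be a transpose of $f$, and put $h=\eta_{UA}$. Then $U(rq)\,h\cong1\cong U\epsilon_A\,h$, so $rq\cong\epsilon_A$ by (U). Hence $h$ is a right adjoint section of $U(rq)$.

(2)$\Rightarrow$(3). Put $p=rq$, let $\nu$ be the unit of $Up\dashv h$, and let $\lambda$ be
\begin{equation}\label{eq:cone}
Uq\overset{Uq\,\nu}{\Longrightarrow}Uq\,h\,Up\cong f\,Up .
\end{equation}
This cone is split because $\nu h$ is invertible, and vertical because $Up\,\nu$ is invertible.

(3)$\Rightarrow$(1). Take $r=\epsilon_A$ and $f=\eta_{UA}$. Let $(Up,Uq,\lambda)$ be a vertical $U$-cone split by $h$, and let $s\colon FUA\to C$ be a transpose of $h$. We have $Up\,h\cong1$ and $Uq\,h\cong f\,Up\,h\cong f$, so (U) gives $ps\cong\epsilon_A$ and $qs\cong1$. Let $\nu$ be the composite
\begin{equation}\label{eq:nu}
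1\cong U(qs)\overset{\lambda\,Us}{\Longrightarrow}\eta_{UA}\,U(ps)\cong\eta_{UA}\,U\epsilon_A .
\end{equation}
Then $\nu\,\eta_{UA}$ is invertible because $\lambda h$ is, and $U\epsilon_A\,\nu$ is invertible because the cone is vertical. Lemma \ref{lem:lali} gives (1).

Next we show that (1) makes each $\eta=\eta_X$ Kan. Let $\nu$ be the unit of $U\epsilon\dashv\eta'$, and let $d\colon P\to P'$ be a transpose of $\eta'\eta$. Then $\epsilon d\cong1$ by (U). Let $\delta$ be $\nu\,Ud$ followed by $\eta'\,U(\epsilon d)\cong\eta'$. As $\nu\eta'$ and $U\epsilon\,\nu$ are invertible, so are $\delta\eta$ and $U\epsilon\,\delta$. By Proposition \ref{prop:idem}, $\eta$ is Kan.

(1)$\Rightarrow$(4) and (5). Put $p=\epsilon_A$ and $h=\eta_{UA}$, so that $h$ is a right adjoint section of $Up$. Each $f\colon UA\to UB$ is isomorphic to $Uq\,h$, for $q$ its transpose, and \eqref{eq:cone} is then a split $U$-cone. Given $e$, choose $\gamma\colon p\To p$ with $U\gamma\,h=e\,Up\,h$. Since $h$ is Kan, $U\gamma=e\,Up$.

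(4) or (5)$\Rightarrow$(1). Fix $X$. Lemma \ref{lem:delta} and Proposition \ref{prop:idem} give the idempotent $e=e_X$. By (4b) there are $p\colon C\to P$, a section $h$ of $Up$, and $\gamma$ with $e\,Up=U\gamma$. Let $s\colon P\to C$ be a transpose of $h\eta$. By (U) there is $\tau\colon ps\cong1$, and by interchange
\[
e=U\tau\cdot e\,U(ps)\cdot U\tau^{-1}=U(\tau\cdot\gamma s\cdot\tau^{-1}).
\]
Since $e\eta=1$, property (U) now gives $e=1$. So every unit is Kan. In particular $1_{UFUA}$ and $U\epsilon_A$ are extended along $\eta_{UA}$, and Lemma \ref{lem:kanlali} gives (1).
\end{proof}

Since both kinds of bilimit are split cones, we obtain the following.

\begin{corollary}\label{cor:limits}
A biadjunction $F\dashv U$ is lax-idempotent in each of these cases:
\begin{enumerate}
\item $U$ has the vertical bilimit property;
\item $U$ has the colax bilimit property, and each idempotent $1_{UA}\To1_{UA}$ is the image of a $2$-cell $1_A\To1_A$.
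\end{enumerate}
\end{corollary}

The second case contains \cite[Theorem 3.1]{Bourke}. Its condition on idempotents is automatic if, for instance, the hom-categories of $\cb$ are preorders.

\begin{remark}[\emph{Dual and pseudo versions}]
Reversing $2$-cells gives a characterisation of colax-idempotent biadjunctions. In the pseudo version no condition on $2$-cells is needed: all the $U\epsilon_A$ are equivalences if and only if each $f\colon UA\to UB$ admits a split $U$-cone with $\lambda$ invertible. Indeed, such a cone is vertical for any retraction, and makes \eqref{eq:nu} invertible. Conversely, \eqref{eq:cone} is invertible when $Up$ is an equivalence. So local fullness is redundant in the pseudo version of \cite[Remark 3.3]{Bourke}.
\end{remark}

\begin{remark}[\emph{$(\infty,2)$-categories}]\label{rem:infty}
In \cite{AB} an adjunction of $(\infty,2)$-categories is lax-idempotent when each $\mu_X$ is left adjoint to $\eta_{TX}$. The counit can then be taken to be the unit constraint of the monad, and adjointness is detected in the homotopy $2$-category \cite[Sections 1 and 2]{AB}. Thus the adjunction is lax-idempotent just when the induced biadjunction of homotopy $2$-categories is. Theorem \ref{thm:main} therefore holds for $(\infty,2)$-categories, with its conditions read in the homotopy $2$-categories.
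\end{remark}

\begin{examples}\label{ex:fail}
The first example shows how the vertical bilimit property is checked. The others are lax-idempotent biadjunctions which the criterion of \cite{Bourke} does not detect.
\begin{enumerate}
\item Let $\ca$ consist of the categories with a given class of colimits and the functors preserving them. For any functor $f\colon A\to B$ between them, these colimits exist in $B/f$ and are preserved by the projections $p$ and $q$. If $r$ preserves the colimits and $rf\cong1$, then $r\lambda\colon rq\To rfp\cong p$ is a transformation between functors which preserve them. So the objects at which it is invertible are closed under the colimits.
\item Let $\cb$ consist of the finite ordinals and monotone maps, ordered pointwise, and let $T$ adjoin a least element. This is Street's generic lax-idempotent $2$-monad \cite{Street}. The identity of $\{0<1<2\}$ has no colax bilimit, even if one asks only for the $1$-dimensional universal property. For the cones $0\le2$ and $1\le1$ with vertex a point are incomparable, and so cannot both factor through a chain.
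\item Let $U$ be the forgetful $2$-functor from finite distributive lattices, and maps preserving finite joins, to finite posets. Its left adjoint takes downsets, and is lax-idempotent. Let $f\colon2^2\to2$ send only the least element to $0$. Its colax bilimit exists and is the cube $2^3$ with one atom removed, which is not distributive. So the colax bilimit property fails.
\item Precompose any of the above with the projection $\ca\times\Cat\to\ca$. The left biadjoint becomes $X\mapsto(FX,\emptyset)$ and the pseudomonad is unchanged, but local fullness fails.
\end{enumerate}
\end{examples}

\section{The colax bilimit property without local fullness}\label{sect:alone}

Condition (4a) of Theorem \ref{thm:main} cannot be omitted, since (4b) holds for every adjunction of ordinary categories. We now show that (4b) cannot be omitted either, even when (4a) is strengthened to the colax bilimit property.

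\begin{theorem}\label{thm:counter}
There is a finitary $2$-monad on $\Cat$ which is not lax-idempotent, although the forgetful $2$-functors from its strict algebras and from its pseudoalgebras both have the colax bilimit property.
\end{theorem}
\begin{proof}
Let $M$ be the category whose objects are the natural numbers and whose morphisms are matrices over $\mathbb F_2$. It is strict monoidal under block sum $\oplus$, and its unit $0$ is a zero object. Write $\iota_m\colon0\to m$ and $\pi_m\colon m\to0$ for the unique morphisms. Let $T=M\times-$, whose strict algebras are categories with a strict action $\odot$ of $M$.

The unit $\eta_1\colon1\to M$ selects $0$. The zero matrices form a natural transformation $1_M\To1_M$ which is not the identity but restricts to the identity along $\eta_1$. So $\eta_1$ is not Kan, and $T$ is not lax-idempotent by Theorem \ref{thm:main}.

Let $f\colon A\to B$ be any functor between strict algebras. For $(b,\alpha\colon b\to fa,a)$ in $B/f$, put $m\odot(b,\alpha,a)=(m\odot b,\alpha_m,m\odot a)$, where $\alpha_m$ is
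\[
m\odot b\xrightarrow{\ \pi_m\odot b\ }b\xrightarrow{\ \alpha\ }fa\xrightarrow{\ f(\iota_m\odot a)\ }f(m\odot a).
\]
On morphisms the action is componentwise. This is well defined because $\pi_n u=\pi_m$ and $u\iota_m=\iota_n$ for all $u\colon m\to n$. We have $\alpha_0=\alpha$. We also have $(\alpha_n)_m=\alpha_{m\oplus n}$, because $\pi_m\oplus\pi_n=\pi_{m\oplus n}$ and $\iota_m\oplus\iota_n=\iota_{m\oplus n}$. So $B/f$ is a strict algebra and both projections are strict morphisms.

Since $T$ preserves functors which are bijective on objects, each pseudoalgebra is equivalent to a strict one \cite{Power}. Transporting along such equivalences gives the colax bilimit property for pseudoalgebras.
\end{proof}

Thus local fullness cannot be deleted from Theorem 3.1 or Theorem 4.5 of \cite{Bourke}. On the other hand, the example contains a lax-idempotent $2$-monad, namely $\{0\}\times-$. The next result shows that this is typical.

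Recall that $i\colon S\to Z$ is a \emph{bi-equifier} of $e,1\colon1_Z\To1_Z$ if each $\cb(W,i)$ is fully faithful, with essential image those $z$ for which $ez=1$. Under (4a), Lemma \ref{lem:delta} and Proposition \ref{prop:idem} provide an idempotent $e_X$ on $1_{TX}$ for each $X$.

\begin{theorem}\label{thm:retract}
Let $F\dashv U$ satisfy condition \textup{(4a)} of Theorem \ref{thm:main}. Suppose that each $e_X$ splits in $\cb(TX,TX)$, and that $e_X$ and $1$ have a bi-equifier $i_X\colon T_0X\to TX$. Then $i_X$ has a retraction $j_X$ which is both left and right adjoint to it. The morphisms $j_X\eta_X\colon X\to T_0X$ are the units of a lax-idempotent pseudomonad $T_0$, and $U$ factors through its pseudoalgebras.
\end{theorem}
\begin{proof}
We drop subscripts where possible. Write $e=\iota\cdot\rho$, with $\rho\colon1\To t$, $\iota\colon t\To1$ and $\rho\cdot\iota=1$. By interchange, $et\cdot\rho=\rho\cdot e=te\cdot\rho$. Since $\rho\cdot e=\rho$ and $\rho$ is a split epimorphism, $et=te=1$. So we may take $t=ij$, and then $je=1$ as $i$ is faithful.

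From $ei=1$ and $je=1$ it follows that $\rho i$, $\iota i$, $j\rho$ and $j\iota$ are invertible. In particular $iji\cong i$, whence $ji\cong1$. Lemma \ref{lem:lali} applied to $\rho$, and its dual applied to $\iota$, give $j\dashv i\dashv j$. Put $\eta^0=j\eta$. Since $e\eta=1$, we have $\eta\cong i\eta^0$. So if $\nu$ is the unit of $j\dashv i$, then $\nu\eta$ is invertible.

We claim that $Uk\,i$ is extended along $\eta^0$ for each $k\colon FX\to B$. Let $g\colon T_0X\to UB$. By adjointness, $\beta\mapsto\beta j\cdot Uk\,\nu$ is a bijection from $2$-cells $Uk\,i\To g$ to $2$-cells $Uk\To gj$. Each $2$-cell $\beta'$ of the latter kind satisfies $\beta'\cdot Uk\,e=gje\cdot\beta'=\beta'$. By Proposition \ref{prop:idem}, restriction along $\eta$ is therefore a bijection from these to the $2$-cells $Uk\,\eta\To g\eta^0$. The composite bijection is $\beta\mapsto\beta\eta^0\cdot Uk\,\nu\eta$, which proves the claim.

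It follows that each $UB$ is Kan injective for the $\eta^0_X$, and that each $Ul$ is a pseudomorphism. Given $x\colon X\to T_0Y$, let $k\colon FX\to FY$ be a transpose of $i_Yx$. Then $j_Y\,Uk\,i_X$ is extended, since $j_Y$ is a left adjoint, and it restricts to $x$ up to isomorphism. So $T_0Y$ is Kan injective, and each extended $T_0X\to T_0Y$ has this form up to isomorphism. Such a morphism is a pseudomorphism, being a composite of $Uk$ and two left adjoints. Taking $k=1$ shows that $1\cong ji$ is extended. Now apply Theorem \ref{thm:MW}.
\end{proof}

\section{Pseudoalgebras and monadicity}\label{sect:char}

We now draw two consequences for pseudoalgebras. The first is a counterpart of \cite[Theorem 4.5]{Bourke} in which a single condition replaces two. The second is a monadicity theorem over an arbitrary base.

\subsection{Lifting vertical bilimits}
Both results rest on the following familiar closure property. For order-enriched categories it is the closure under left adjoint retracts studied by Carvalho and Sousa \cite{CS}.

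\begin{lemma}\label{lem:closure}
Let $T$ be a lax-idempotent pseudomonad on $\cb$.
\begin{enumerate}
\item If $Z$ is Kan injective and $l\colon Z\to Y$ is a lali, then $Y$ is Kan injective. A morphism $g$ from $Y$ to a Kan injective is a pseudomorphism if $gl$ is.
\item An object $Y$ is Kan injective if and only if there is an extended $a\colon TY\to Y$ with $a\eta_Y\cong1$. Such an $a$ is a lali.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be a section of $l$. Given $y\colon X\to Y$, choose an extended $z\colon TX\to Z$ with $z\eta_X\cong hy$. Then $lz$ is extended and restricts to $y$ up to isomorphism. So $Y$ is Kan injective and each extended $TX\to Y$ is isomorphic to some such $lz$. This proves (1). In (2), a Kan injective has such an $a$ by definition. Any such $a$ is a lali by Lemma \ref{lem:kanlali}, and then $Y$ is Kan injective by (1).
\end{proof}

\begin{theorem}\label{thm:char}
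Let $T$ be a pseudomonad on a $2$-category $\cb$ with vertical colax bilimits. Then $T$ is lax-idempotent if and only if $U^T\colon\PTAlg\to\cb$ has the vertical bilimit property.
\end{theorem}
\begin{proof}
One direction is Corollary \ref{cor:limits}. For the other we use Theorem \ref{thm:MW} to work in $\Kan$. Note that any extended morphism from $TX$ to a Kan injective is a pseudomorphism: as $\eta_X$ is Kan, it is isomorphic to the transpose of its restriction.

Let $r\colon Z\to Y$ be a pseudomorphism with section $f$, and let $(y,z,\lambda)$ be the vertical colax bilimit, with vertex $L$. Choose extended morphisms $\bar y\colon TL\to Y$ and $\bar z\colon TL\to Z$ restricting to $y$ and $z$ up to isomorphism. Let $\bar\lambda\colon\bar z\To f\bar y$ be the $2$-cell whose restriction corresponds to $\lambda$. Both $r\bar z$ and $rf\bar y\cong\bar y$ are extended, and $r\lambda$ is invertible, so $r\bar\lambda$ is invertible. Thus $(\bar y,\bar z,\bar\lambda)$ is vertical. It induces $a\colon TL\to L$ with $ya\cong\bar y$, $za\cong\bar z$ and $a\eta_L\cong1$.

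For any $g\colon TL\to L$, a $2$-cell $a\To g$ amounts to a pair $\alpha\colon ya\To yg$, $\beta\colon za\To zg$ with $\lambda g\cdot\beta=f\alpha\cdot\lambda a$. Since $ya$ and $za$ are extended, such pairs correspond bijectively to their restrictions, and the equation may be tested after restriction. Hence $a$ is extended. By Lemma \ref{lem:closure}, $L$ is Kan injective, and $y$ and $z$ are pseudomorphisms because $ya$ and $za$ are.
\end{proof}

\subsection{Monadicity}
A right biadjoint is \emph{monadic} if its comparison to $\PTAlg$ is a biequivalence. The monadicity theorem of \cite[Theorem 4.8]{Bourke} assumes that $\cb$ has colax bilimits of arrows, and inherits from \cite{CMV} a condition on absolute bi-coinverters. The following version needs neither.

\begin{theorem}\label{thm:monadic}
Let $U\colon\ca\to\cb$ have a left biadjoint. Then $U$ is monadic for a lax-idempotent pseudomonad if and only if the following hold.
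\begin{enumerate}
\item $U$ is locally fully faithful.
\item Each $f\colon UA\to UB$ admits a split $U$-cone.
\item If $UA\to Y$ is a lali, then $Y$ is equivalent to some $UB$.
\item If $Up\colon UC\to UA$ is a lali, and $g\colon UA\to UB$ satisfies $g\,Up\cong Uq$ for some $q$, then $g\cong Uk$ for some $k\colon A\to B$.
\end{enumerate}
\end{theorem}
\begin{proof}
When the biadjunction is lax-idempotent, Theorem \ref{thm:MW} shows that $U$ corestricts to $E\colon\ca\to\Kan$, and that $U$ is monadic just when $E$ is a biequivalence. So the conditions are necessary: (1) by the definition of $\Kan$, (2) by Theorem \ref{thm:main}, and (3) and (4) by Lemma \ref{lem:closure}.

Conversely, (1) and (2) imply lax-idempotency by Theorem \ref{thm:main}, and $E$ is locally fully faithful. Each Kan injective $Y$ receives a lali $UFY\to Y$ by Lemma \ref{lem:closure}, so (3) gives an equivalence $Y\simeq UB$. This equivalence lies in $\Kan$, since equivalences are left adjoints.

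Finally, let $g\colon UA\to UB$ be a pseudomorphism, with transpose $q\colon FUA\to B$. Both $g\,U\epsilon_A$ and $Uq$ are extended along $\eta_{UA}$, with isomorphic restrictions, so they are isomorphic. As $U\epsilon_A$ is a lali, (4) gives $g\cong Uk$. Hence $E$ is a biequivalence.
\end{proof}

\section{Partial left biadjoints}\label{sect:partial}

Some forgetful $2$-functors are given with a left biadjoint on only part of the base, and so induce only a relative pseudomonad \cite{FGHW}. This relative pseudomonad is lax-idempotent, in the sense of \cite[Section 5]{FGHW}, as soon as its biuniversal arrows are Kan. Indeed, being Kan also covers all non-free objects of $\ca$, as in the stronger notion discussed in \cite{ASS}. The proofs of Section \ref{sect:core} are not available here, because $FUFX$ may not exist. Nevertheless there is still an exact criterion, and Bourke's hypotheses are still sufficient.

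\begin{theorem}\label{thm:partial}
Let $U\colon\ca\to\cb$ be any pseudofunctor and let $\eta\colon X\to UP$ be biuniversal. Then $\eta$ is Kan if and only if, for all $x\colon X\to UA$ and $f\colon UA\to UB$:
\begin{enumerate}
\item[(a)] there are a $U$-cone $(Up,Uq,\lambda)$ over $f$ and $h\colon X\to UC$ with $Up\,h\cong x$ and $\lambda h$ invertible;
\item[(b)] if $\beta,\beta'\colon Uk\To f$ satisfy $\beta x=\beta'x$, then there are $p\colon C\to A$ and $h\colon X\to UC$ with $Up\,h\cong x$ and $\beta\,Up=\beta'\,Up$.
\end{enumerate}
Moreover, if $U$ is locally full and has the colax bilimit property, then every biuniversal arrow is Kan.
\end{theorem}
\begin{proof}
If $\eta$ is Kan, take $C=P$ and $h=\eta$, and let $p$ and $q$ be transposes of $x$ and $fx$. For (a), extend the isomorphism $Uq\,\eta\cong f\,Up\,\eta$ to a $2$-cell $\lambda$. For (b), note that $\beta\,Up$ and $\beta'\,Up$ have the same restriction.

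Conversely, take $x=\eta$. In either (a) or (b), a transpose $s\colon P\to C$ of $h$ satisfies $ps\cong1$. So (a) gives, by whiskering $\lambda$ with $Us$:
\begin{itemize}
\item[($*$)] for each $g\colon UP\to UB$ there is some $\kappa\colon Ul\To g$ with $\kappa\eta$ invertible.
\end{itemize}
By (U), each $2$-cell $Uk\,\eta\To g\eta$ is then the restriction of some $\kappa\cdot U\gamma$. Likewise (b) shows that $\beta\eta=\beta'\eta$ implies $\beta\,U(ps)=\beta'\,U(ps)$, and so $\beta=\beta'$. Thus $\eta$ is Kan.

Now suppose that $U$ is locally full and has the colax bilimit property. Then (a) holds, so ($*$) holds and restriction is surjective. For injectivity, let $\beta_1,\beta_2\colon Uk\To g$ have $\beta_1\eta=\beta_2\eta$, and let $(Up,Uq,\lambda)$ be the colax bilimit of $g$. The cone $(1,Uk,\beta_i)$ induces $w_i\colon UP\to UC$. By ($*$) there is $\kappa_i\colon Us_i\To w_i$ with $\kappa_i\eta$ invertible, and this gives a morphism of cones
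\[
(U(ps_i),U(qs_i),\lambda\,Us_i)\longrightarrow(1,Uk,\beta_i).
\]
By local fullness its components are $Ua_i$ and $Ub_i$, for some $a_i\colon ps_i\To1$ and $b_i\colon qs_i\To k$, and these are invertible by (U). Being a morphism of cones means that
\[
\beta_i\cdot Ub_i=g\,Ua_i\cdot\lambda\,Us_i .
\]
Since $\beta_1\eta=\beta_2\eta$, the $2$-cells $U(a_2^{-1}\cdot a_1)\eta$ and $U(b_2^{-1}\cdot b_1)\eta$ form a morphism between the cones induced by $Us_1\,\eta$ and $Us_2\,\eta$. By the $2$-dimensional universal property and (U), there is therefore $\sigma\colon s_1\To s_2$ with $a_2\cdot p\sigma=a_1$ and $b_2\cdot q\sigma=b_1$. Hence
\[
\beta_2\cdot Ub_1=g\,Ua_2\cdot\lambda\,Us_2\cdot U(q\sigma)=g\,Ua_2\cdot g\,U(p\sigma)\cdot\lambda\,Us_1=\beta_1\cdot Ub_1,
\]
and so $\beta_1=\beta_2$.
\end{proof}

The last assertion does not survive if colax bilimits are weakened to split cones. So the existence of the whole left biadjoint is essential to Theorem \ref{thm:main}(4).

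\begin{example}
Let $\ca$ consist of categories $A$ with a chosen weakly initial object $a_0$ whose only endomorphism is the identity, functors preserving this object strictly, and all natural transformations. Then $U\colon\ca\to\Cat$ is locally fully faithful. Given any functor $f\colon A\to B$, choose $\phi\colon b_0\to fa_0$, and let $C\subseteq B/f$ be full on the objects which receive a morphism from $(b_0,\phi,a_0)$. Then $C$ lies in $\ca$ and contains each $(fa,1,a)$, so it gives a split $U$-cone. The functor $\emptyset\to1$ is biuniversal. It is not Kan, since that would make every $a_0$ initial, and this fails for the category $a_0\rightrightarrows a_1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} F. Abell\'an and T. Blom, Lax-idempotent monads in homotopy theory, arXiv:2610.41904 (2026).

\bibitem{ASS} N. Arkor, P. Saville and A. Slattery, Bicategories of algebras for relative pseudomonads, arXiv:2501.12510 (2025).

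\bibitem{BKP} R. Blackwell, G. M. Kelly and A. J. Power, Two-dimensional monad theory, \emph{J. Pure Appl. Algebra} 59 (1989), 1--41.

\bibitem{Bourke14} J. Bourke, Two-dimensional monadicity, \emph{Adv. Math.} 252 (2014), 708--747.

\bibitem{Bourke} J. Bourke, A recognition criterion for lax-idempotent pseudomonads, arXiv:2512.05631 (2025).

\bibitem{BG} J. Bourke and R. Garner, Algebraic weak factorisation systems II: categories of weak maps, \emph{J. Pure Appl. Algebra} 220 (2016), 148--174.

\bibitem{CS} M. Carvalho and L. Sousa, Order-preserving reflectors and injectivity, \emph{Topology Appl.} 158 (2011), 2408--2422.

\bibitem{DLS} I. Di Liberti, G. Lobbia and L. Sousa, KZ-pseudomonads and Kan injectivity, \emph{Theory Appl. Categ.} 40 (2024); arXiv:2211.00380.

\bibitem{FGHW} M. Fiore, N. Gambino, M. Hyland and G. Winskel, Relative pseudomonads, Kleisli bicategories, and substitution monoidal structures, \emph{Selecta Math.} 24 (2018), 2791--2830.

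\bibitem{KL} G. M. Kelly and S. Lack, On property-like structures, \emph{Theory Appl. Categ.} 3 (1997), 213--250.

\bibitem{Kock} A. Kock, Monads for which structures are adjoint to units, \emph{J. Pure Appl. Algebra} 104 (1995), 41--59.

\bibitem{LS} S. Lack and M. Shulman, Enhanced 2-categories and limits for lax morphisms, \emph{Adv. Math.} 229 (2012), 294--356.

\bibitem{CMV} I. J. Le Creurer, F. Marmolejo and E. M. Vitale, Beck's theorem for pseudo-monads, \emph{J. Pure Appl. Algebra} 173 (2002), 293--313.

\bibitem{ML} S. Mac Lane, \emph{Categories for the Working Mathematician}, 2nd ed., Springer, 1998.

\bibitem{MW} F. Marmolejo and R. J. Wood, Kan extensions and lax idempotent pseudomonads, \emph{Theory Appl. Categ.} 26 (2012), 1--29.

\bibitem{Power} A. J. Power, A general coherence result, \emph{J. Pure Appl. Algebra} 57 (1989), 165--173.

\bibitem{RV} E. Riehl and D. Verity, \emph{Elements of $\infty$-Category Theory}, Cambridge University Press, 2022.

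\bibitem{Stepan} M. \v{S}t\v{e}p\'an, \emph{Lax structures in 2-category theory}, PhD thesis, arXiv:2504.04467 (2025).

\bibitem{Street} R. Street, Fibrations in bicategories, \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 21 (1980), 111--160.

\bibitem{Zoberlein} V. Z\"oberlein, Doctrines on 2-categories, \emph{Math. Z.} 148 (1976), 267--279.

\end{thebibliography}
\end{document}
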